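\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Rational torsion of modular Jacobians via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

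\begin{document}

\begin{abstract}
We give a short proof that, for a prime $p\nmid 6N$, every rational point of $p$-power order on $J_0(N)$ is the class of a rational cuspidal divisor. For square-free $N$ this is the theorem of Ohta that was reproved by Ribet and Wake. The proof is a computation with the logarithmic derivative of a modular function modulo $p$. It needs neither the theory of the Eisenstein ideal nor the unbounded denominators theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $N>1$ be an integer, and consider the rational torsion points on the Jacobian $J_0(N)$ of $X_0(N)$. The cusps are an evident source of such points. For prime $N$, Ogg \cite{Ogg} predicted that there is no other source, and Mazur \cite{Mazur} confirmed this with his theory of the Eisenstein ideal.

The same theory was then applied at composite level, one prime $p$ at a time. Ohta \cite{Ohta} treated the $p$-primary torsion for square-free $N$ and $p\ge5$ (and for $p=3$ when $3\nmid N$). He computed the indices of Eisenstein ideals and compared them with Takagi's cuspidal class number formula \cite{Takagi}. Yoo \cite{Yoo} extended the method to arbitrary $N$, covering all $p\geq5$ with $p^2\nmid N$. For square-free $N$ and $p\nmid 6N$, Ribet and Wake \cite{RW} replaced the counting by a comparison of annihilators in the Hecke algebra. Their proof draws on the local structure of modular Galois representations, a theorem of Ribet and Yoo on Eisenstein congruences, and Stevens's work on periods.

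Recently Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} proved that the rational torsion is cuspidal for every $N$, with no prime excluded; they report that Laurent has also announced a proof. Both arguments rest on the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. The one in \cite{NNWZZ} first treats $X_1(N)$, by an induction through auxiliary levels, and then descends to $X_0(N)$ using the cohomology of modular units.

The purpose of this article is to show that much less is needed when $p\nmid 6N$. We quote four standard results: the good reduction of $X_0(N)$, the injectivity of reduction on torsion points, the Eichler--Shimura relation, and the $q$-expansion principle. We use no Hecke algebra and no Galois representation, we compute the order of no group, and there is no induction on the level. The argument does not require $N$ to be square-free. Like that of \cite{RW}, it says nothing about the primes dividing $6N$.

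\subsection{Structure of the proof}
Throughout, $p$ is a prime not dividing $6N$. Write $T$ for the group of points of $p$-power order in $J_0(N)(\Q)$. Write $C\subseteq T$ for the subgroup of those points that are classes of $\Q$-rational divisors supported on the cusps. If $N$ is square-free, then every cusp is rational and $C$ is the $p$-primary part of the whole cuspidal subgroup. In that case the following statement is \cite[Theorem 1.1]{RW}.

\begin{thm}[Ohta, Yoo]\label{thm:main}
The groups $T$ and $C$ are equal.
\end{thm}

Let $K$ be the function field of $X_0(N)$ over $\Q$. After scaling, a function $f\in K^\times$ has a nonzero reduction $\bar f\in\F_p\lp q\rp$, and we put
\[
\delta f=\frac{\theta\bar f}{\bar f}\in\F_p\lb q\rb,\qquad\text{where }\theta=q\frac{d}{dq}.
\]
Theorem \ref{thm:main} will follow from a vanishing criterion for these series.

\begin{thm}\label{thm:vanishing}
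Let $f\in K^\times$ and $\delta f=\sum_{n\ge0}a_nq^n$. Suppose that $a_{dm}=0$ for all positive integers $d$ and $m$ with $d\mid N$ and $\gcd(m,N)=1$. Then $\delta f=0$.
\end{thm}

The deduction is in Section \ref{sec:torsion}. A point of order $p$ in $T/C$ would give a function $f$ whose divisor is a multiple of $p$ away from the cusps. By the Eichler--Shimura relation, the coefficients of $\delta f$ satisfy the same recursions as those of an Eisenstein series. Theorem \ref{thm:vanishing} then identifies $\delta f$, and we find that $\bar f$ is the reduction of a modular unit times a $p$-th power. So the point is cuspidal modulo $p$, and hence cuspidal.

We prove Theorem \ref{thm:vanishing} in Section \ref{sec:vanishing}. Its hypothesis implies that an alternating sum of translates of $\delta f$ is zero. After we apply the matrix $\sm10N1$, the translates become power series in different fractional powers of $q$, and the lowest nonconstant term has nothing to cancel against.

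\begin{rem}
The closest earlier argument is that of \cite{NNWZZ}. It also works with functions whose divisor is a multiple of $p$ away from the cusps, constrains their product expansions by the Eichler--Shimura relation, and compares them with explicit units. To control the indices divisible by high powers of the primes of $N$, it applies \cite{CDT} to quotients $f(z+1/d)/f(z)$ and lowers the level repeatedly. Our contribution is to replace this part by the single identity \eqref{eq:key} in characteristic $p$, and to finish on the special fiber of $X_0(N)$ itself.
\end{rem}

\begin{rem}
The passage from $p$-torsion points to logarithmic differentials is due to Cartier and Serre \cite{Serre}. Mazur \cite[\S II.14]{Mazur} applied it to modular curves, and it gives the cyclicity statements in \cite{Ohta,RW}. Theorem \ref{thm:vanishing} is a relative of the mod $p$ Atkin--Lehner lemmas \cite[Lemma II.5.9]{Mazur} and \cite[Lemma (2.1.1)]{Ohta}, which we do not use. Lemma \ref{lem:h} is a multiplicative form of the classical relation between $E_2$ and the Hasse invariant; compare \cite{SwD}. For Hecke operators acting on multiplicative groups of modular functions, and their relation to logarithmic derivatives and eta quotients in characteristic zero, see \cite{Guerzhoy,KS}.
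\end{rem}

\section{Preliminaries}
This section states the quoted results about $X=X_0(N)$ and $J=J_0(N)$, and records the formal properties of $\delta$. The $q$-expansion principle is stated in Section \ref{subsec:action}.

\subsection{The modular curve}\label{subsec:curve}
The field $K=\Q(j(z),j(Nz))$ consists of the modular functions for $\Gamma_0(N)$ with rational $q$-expansion. Since the cusp $\infty$ is rational, $J(\Q)$ is the group of rational divisors of degree zero modulo $\dv(K^\times)$. For each $d\mid N$, the cusps $a/c$ (in lowest terms) with $\gcd(c,N)=d$ form one Galois orbit, which is a single point if $N$ is square-free. We write $Z_d$ for the sum of the cusps in this orbit.

\begin{itemize}
\item[(A)] \emph{Good reduction} \cite[VI.6, VII.2]{DR}, \cite[Chapters 8 and 10]{KM}. The coarse moduli scheme is a smooth proper model of $X$ over $\Z[1/N]$ with geometrically connected fibers. Distinct cusps have distinct reductions, and $q$ is a formal parameter along the section $\infty$. Away from the cusps, the map $j\colon X_{\bar\F_p}\to\mathbb P^1$ has ramification indices at most $3$, because an elliptic curve in characteristic $p\ge5$ has at most three automorphisms modulo $\pm1$.
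\item[(B)] \emph{Reduction of torsion} \cite[Appendix]{Katz81}. For every prime $\ell\nmid N$, the reduction map $T\to J(\F_\ell)$ is injective. This includes $\ell=p$, as $p$ is odd.
\item[(C)] \emph{The Eichler--Shimura relation} \cite[\S8.7]{DS}. For every prime $\ell\nmid N$, the Hecke operator $T_\ell$ acts on $J_{\F_\ell}$ as the sum of Frobenius and Verschiebung. In particular it acts on $J(\F_\ell)$ as $1+\ell$.
\end{itemize}

\subsection{Logarithmic derivatives}
Let $f\in K^\times$. Express $f$ as a quotient of integral polynomials in $j(z)$ and $j(Nz)$, and multiply both by a large power of $\Delta(z)\Delta(Nz)$. This gives
\begin{equation}\label{eq:AB}
f=c\,A/B,
\end{equation}
where $c\in\Q^\times$ and $A,B\in\Z\lb q\rb$ are modular forms of the same weight on $\Gamma_0(N)$ whose reductions $\bar A,\bar B$ modulo $p$ are nonzero. Put $\bar f=\bar A/\bar B$; this is determined by $f$ up to a factor in $\F_p^\times$. By (A), it is the $q$-expansion of the restriction of $A/B$ to $X_{\F_p}$. We regard $\bar f$ as a rational function on that curve. Its divisor is the reduction of $\dv f$.

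The map $\delta\colon K^\times\to\F_p\lb q\rb$, $f\mapsto\theta\bar f/\bar f$, is a homomorphism that kills constants and $p$-th powers.

\begin{lem}\label{lem:delta}
Let $f\in K^\times$ and $\delta f=\sum a_nq^n$.
\begin{enumerate}
\item We have $a_{pn}=a_n$ for all $n\geq1$.
\item If $\delta f=0$, then $\bar f$ is a $p$-th power in the function field of $X_{\F_p}$.
\end{enumerate}
\end{lem}
\begin{proof}
Like every nonzero Laurent series over $\F_p$, the series $\bar f$ is a monomial times a product $\prod_{i\ge1}(1-q^i)^{c_i}$ with $c_i\in\Z$. So $a_n=-\sum_{i\mid n}ic_i$ for $n\ge 1$. Only the divisors $i$ prime to $p$ contribute, which gives (1). If $\delta f=0$, then the differential $d\bar f$ is zero, since its expansion at $\infty$ is zero. This gives (2), because on a curve over a perfect field the kernel of $d$ consists of the $p$-th powers.
\end{proof}

Let $E(q)\in\F_p\lb q\rb$ be the reduction of
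\[
\theta\Delta/\Delta=1-24\sum_{n\ge1}\sigma(n)q^n,
\]
where $\sigma(n)$ is the sum of the divisors of $n$.

\begin{lem}\label{lem:h}
There is a function $h\in\Q(j)^\times$ with the following properties.
\begin{enumerate}
\item For each $d\mid N$, we have $\delta(h(dz))=dE(q^d)$.
\item At some noncuspidal point of $X_{\bar\F_p}$, the order of $\bar h$ is prime to $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $h=E_{p-1}^{12}/\Delta^{p-1}$, where $E_{p-1}$ is the Eisenstein series of level one and weight $p-1$ with constant term $1$. The von Staudt--Clausen theorem gives $E_{p-1}\equiv1\pmod p$. So $\bar h=\bar\Delta^{1-p}$, and (1) follows.

The function $h$ is holomorphic on the upper half-plane, and its expansion $q^{1-p}+\cdots$ has coefficients in $\Zp$. It is therefore a monic polynomial of degree $p-1$ in $j$ over $\Zp$. Any root of this polynomial in $\bar\F_p$ has multiplicity less than $p$. By (A), the order of $\bar h$ at a point above the root is $1$, $2$ or $3$ times that multiplicity.
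\end{proof}

\subsection{Hecke operators}
Let $\ell\nmid Np$ be a prime. The correspondence $T_\ell$ is symmetric and defined over $\Q$. It acts on divisors and on $K^\times$ by
\[
T_\ell[z]=[\ell z]+\sum_{i=0}^{\ell-1}\Big[\frac{z+i}{\ell}\Big],
\qquad
(T_\ell f)(z)=f(\ell z)\prod_{i=0}^{\ell-1}f\Big(\frac{z+i}{\ell}\Big),
\]
and $\dv(T_\ell f)=T_\ell\dv f$. Below, a coefficient with nonintegral index means zero.

\begin{lem}\label{lem:hecke}
Let $\ell\nmid Np$ be a prime.
\begin{enumerate}
\item The operator $T_\ell-\ell-1$ kills $T$ and every rational cuspidal divisor.
\item If $\delta f=\sum a_nq^n$, then $\delta(T_\ell f)=\sum(a_{\ell n}+\ell a_{n/\ell})q^n$.
\end{enumerate}
\end{lem}
\begin{proof}
The claim about $T$ follows from (B) and (C). The maps $z\mapsto\ell z$ and $z\mapsto(z+i)/\ell$ change the denominator of a cusp only by a power of $\ell$. So $T_\ell Z_d$ is a rational divisor supported on $Z_d$, and comparing degrees gives $T_\ell Z_d=(\ell+1)Z_d$.

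For (2), substitute \eqref{eq:AB} into the definition of $T_\ell f$. This shows that its reduction is $\bar f(q^\ell)\prod_{\zeta^\ell=1}\bar f(\zeta q^{1/\ell})$. With $g=\delta f$, the chain rule gives
\[
\delta(T_\ell f)=\ell g(q^\ell)+\ell^{-1}\sum_{\zeta^\ell=1}g(\zeta q^{1/\ell}),
\]
which is the stated series.
\end{proof}

\section{Torsion points and Eisenstein series}\label{sec:torsion}
In this section we assume Theorem \ref{thm:vanishing} and deduce Theorem \ref{thm:main}. We first compute the logarithmic derivative attached to a torsion point.

\begin{prop}\label{prop:eis}
Let $f\in K^\times$ have divisor $pD-Z$, where $D$ is a rational divisor of degree zero whose class lies in $T$, and $Z$ is a rational cuspidal divisor. Then there are integers $\lambda_d$ such that
\[
\delta f=\sum_{d\mid N}\lambda_d\,dE(q^d).
\]
\end{prop}
\begin{proof}
Let $\ell\nmid Np$ be a prime. By Lemma \ref{lem:hecke}(1), we have $(T_\ell-\ell-1)Z=0$ and $(T_\ell-\ell-1)D=\dv\varphi$ for some $\varphi\in K^\times$. Hence $T_\ell f$ is a constant multiple of $f^{\ell+1}\varphi^p$, and $\delta(T_\ell f)=(\ell+1)\delta f$. By Lemma \ref{lem:hecke}(2), the coefficients of $\delta f$ satisfy
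\begin{equation}\label{eq:rec}
a_{\ell n}=(\ell+1)a_n-\ell a_{n/\ell}\qquad(n\ge1).
\end{equation}
By Lemma \ref{lem:delta}(1) this holds for $\ell=p$ too, and so for every prime $\ell\nmid N$. For $d\mid N$, the coefficients of $E(q^d)$ satisfy the same recursions, because $\sigma$ does.

The first nonconstant term of $dE(q^d)$ is $-24d\,q^d$, and $24d\neq0$ in $\F_p$. Going through the divisors of $N$ in increasing order, we can therefore choose the $\lambda_d$ so that the series
\[
\sum_{n\geq 0}b_nq^n=\delta f-\sum_{d\mid N}\lambda_d\,dE(q^d)
\]
has $b_d=0$ for every $d\mid N$. The $b_n$ satisfy \eqref{eq:rec}, so induction on $m$ gives $b_{dm}=0$ for all $m\geq1$ prime to $N$. By Lemma \ref{lem:h}(1), this series is $\delta$ of the function $f\prod_{d\mid N}h(dz)^{-\lambda_d}\in K^\times$. It is therefore zero by Theorem \ref{thm:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:vanishing}]
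Since $T/C$ is a $p$-group, it suffices to show that a point $P\in T$ with $pP\in C$ lies in $C$. Represent $P$ by a rational divisor $D$. Then $pD-Z=\dv f$ for some rational cuspidal divisor $Z$ and some $f\in K^\times$. Take $\lambda_d$ as in Proposition \ref{prop:eis}, and put
\[
\lambda=\sum_{d\mid N}\lambda_d,\qquad v=\prod_{d\mid N}\Big(\frac{\Delta(dz)}{\Delta(z)}\Big)^{\lambda_d}\in K^\times.
\]
The divisor of $v$ is cuspidal, so we may replace $f$ by $f/v$ and $Z$ by $Z+\dv v$. We then have $\delta f=\lambda E(q)=\lambda\,\delta h$.

By Lemma \ref{lem:delta}(2), the function $\bar f\,\bar h^{-\lambda}$ is a $p$-th power. At the noncuspidal point given by Lemma \ref{lem:h}(2), the order of $\bar f$ is divisible by $p$ and the order of $\bar h$ is not. Hence $p\mid\lambda$, and $\bar f=\psi^p$ for a function $\psi$ on $X_{\F_p}$. Taking divisors,
\[
p\bar D-\bar Z=p\dv\psi.
\]
Distinct cusps have distinct reductions, so $Z=pZ'$ for a rational cuspidal divisor $Z'$ of degree zero. Now $p(D-Z')=\dv f$ and $\bar D-\bar Z'=\dv\psi$. Thus the class of $D-Z'$ lies in $T$ and reduces to zero modulo $p$. It is zero by (B), so $P$ is the class of $Z'$.
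\end{proof}

\section{Translates and the vanishing theorem}\label{sec:vanishing}
It remains to prove Theorem \ref{thm:vanishing}. To this end we place $\delta f$ in a space on which the group $G=\SL_2(\Zp)$ acts.

\subsection{The slash action modulo $p$}\label{subsec:action}
Let $\sO\subset\C$ be the localization of the ring $\Z[e^{2\pi ix}:x\in\Zp]$ at a maximal ideal above $p$. Since $p$ is unramified, $k=\sO/p\sO$ is a field. For $x\in\Zp$, let $e(x)\in k^\times$ be the image of $e^{2\pi ix}$. Let $M_w$ be the $\sO$-module of holomorphic modular forms of weight $w$, on any $\Gamma(L)$ with $p\nmid L$, whose Fourier coefficients at $\infty$ lie in $\sO$. For $A\in M_w$ and $\gamma=\sm abcd\in G$, put $(A|\gamma)(z)=(cz+d)^{-w}A(\gamma z)$.

\begin{itemize}
\item[(D)] \emph{The $q$-expansion principle} \cite[\S1.6]{Katz73}, \cite[VII.3]{DR}. The module $M_w$ is stable under $\SL_2(\Z)$.
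\end{itemize}

The upper triangular matrices in $G$ also preserve $M_w$. Indeed, they act by $A\mapsto a^wA(a^2z+ab)$ with $a\in\Zp^\times$ and $b\in\Zp$, which keeps the coefficients in $\sO$ and the level prime to $p$. These matrices and $\SL_2(\Z)$ generate $G$, because $\SL_2(\Z)$ is transitive on $\mathbb P^1(\Q)$. So $G$ acts on $M_w$ and preserves $pM_w$, which is the kernel of the reduction $A\mapsto\bar A$ of $q$-expansions.

Inside the field $\bigcup_{p\nmid L}k\lp q^{1/L}\rp$, consider the $k$-vector space
\[
\Omega=\{\bar A/\bar B\ :\ w\geq0,\ A\in M_{w+2},\ B\in M_w,\ \bar B\ne0\}.
\]
The rule $(\bar A/\bar B)|\gamma=\overline{A|\gamma}\,\big/\,\overline{B|\gamma}$ gives a linear right action of $G$ on $\Omega$. It is well defined because an equality $\bar A/\bar B=\bar A'/\bar B'$ says that the modular form $AB'-A'B$ is divisible by $p$, and $G$ preserves this condition. On upper triangular matrices the action is
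\begin{equation}\label{eq:borel}
\Big(\sum a_nq^n\Big)\Big|\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix}=a^2\sum a_n\,e(nab)\,q^{a^2n}.
\end{equation}

For $f=cA/B$ as in \eqref{eq:AB}, with $A$ and $B$ of weight $w$, the series $B\,\theta A-A\,\theta B=B^2\,\theta(A/B)$ is a modular form of weight $2w+2$ on $\Gamma_0(N)$. Its reduction, divided by that of $AB$, is $\delta f$. Therefore \emph{$\delta f$ lies in $\Omega$ and is fixed by $\Gamma_0(N)$}.

\subsection{Proof of the vanishing theorem}
Put $t(x)=\sm1x01$ and $u=\sm10N1$. For a prime $\ell$, let $m_\ell$ be the least power of $\ell$ that does not divide $N$. For a square-free positive integer $s$ prime to $p$, put
\[
x_s=\sum_{\ell\mid s}\frac1{m_\ell}\in\Zp,
\]
where the sum is over the prime factors of $s$.

\begin{lem}\label{lem:translate}
Let $g=\sum_{n\ge0}a_nq^n\in\Omega\cap k\lb q\rb$ be fixed by $\Gamma_0(N)$. For each $s$ as above there is an element $\xi_s\in k^\times$ such that
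\[
g|t(x_s)u=s^{-2}\sum_{n\ge0}a_n\,\xi_s^n\,q^{n/s^2}.
\]
\end{lem}
\begin{proof}
The first column of $t(x_s)u$ is $(1+Nx_s,\,N)=s^{-1}(r,\,sN)$, where
\[
r=s+\sum_{\ell\mid s}\frac{sN}{m_\ell}.
\]
Here $sN/m_\ell$ is the prime-to-$\ell$ part of $sN$. So each prime factor of $sN$ divides all but exactly one of the terms on the right, and $r$ is an integer prime to $sN$. Choose $\gamma\in\Gamma_0(N)$ with first column $(r,sN)$. Then
\[
t(x_s)u=\gamma\begin{pmatrix}s^{-1}&b\\0&s\end{pmatrix}
\]
for some $b\in\Zp$. Since $g|\gamma=g$, the lemma follows from \eqref{eq:borel}, with $\xi_s=e(b/s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $g=\delta f$, let $R$ be the product of the primes dividing $N$, and let $\mu$ be the M\"obius function. The hypothesis says that every $n\geq1$ with $a_n\neq0$ is divisible by $m_\ell$ for some prime $\ell\mid N$. The index $n=0$ has this divisibility too. By \eqref{eq:borel},
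\[
\sum_{s\mid R}\mu(s)\,g|t(x_s)=\sum_{n\ge0}a_n\prod_{\ell\mid N}\big(1-e(n/m_\ell)\big)\,q^n=0.
\]
Applying $u$ and using Lemma \ref{lem:translate}, we obtain
\begin{equation}\label{eq:key}
\sum_{s\mid R}\frac{\mu(s)}{s^2}\sum_{n\ge0}a_n\,\xi_s^n\,q^{n/s^2}=0.
\end{equation}
Suppose that $g$ is not constant, and let $n\geq1$ be minimal with $a_n\ne0$. Only the summand $s=R$ contributes to the coefficient of $q^{n/R^2}$ in \eqref{eq:key}. That coefficient is $\pm R^{-2}a_n\xi_R^n\neq0$, a contradiction.

So $g=a_0$ is constant. It is then fixed by $t(x_2)$, as well as by $u\in\Gamma_0(N)$. Lemma \ref{lem:translate} with $s=2$ now reads $a_0=a_0/4$. Since $p\ge5$, we conclude that $g=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{NNWZZ26}

\bibitem[CDT25]{CDT}
F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

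\bibitem[DR73]{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[DS05]{DS}
F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Math. 228, Springer, 2005.

\bibitem[Gue06]{Guerzhoy}
P.~Guerzhoy, \emph{On the Hecke equivariance of the Borcherds isomorphism}, Bull. London Math. Soc. \textbf{38} (2006), 93--96.

\bibitem[Kat73]{Katz73}
N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[Kat81]{Katz81}
N.~M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem[KM85]{KM}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton University Press, 1985.

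\bibitem[KS24]{KS}
C.~H. Kim and G.~Shin, \emph{Multiplicative Hecke operators and their applications}, arXiv:2404.01042.

\bibitem[Maz77]{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[NNWZZ26]{NNWZZ}
F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem[Ogg75]{Ogg}
A.~P. Ogg, \emph{Diophantine equations and modular forms}, Bull. Amer. Math. Soc. \textbf{81} (1975), 14--27.

\bibitem[Oht14]{Ohta}
M.~Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. \textbf{37} (2014), 273--318.

\bibitem[RW22]{RW}
K.~A. Ribet and P.~Wake, \emph{Another look at rational torsion of modular Jacobians}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022); arXiv:2206.05321.

\bibitem[Ser58]{Serre}
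J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[SD73]{SwD}
H.~P.~F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 1--55.

\bibitem[Tak97]{Takagi}
T.~Takagi, \emph{The cuspidal class number formula for the modular curves $X_0(M)$ with $M$ square-free}, J. Algebra \textbf{193} (1997), 180--213.

\bibitem[Yoo23]{Yoo}
H.~Yoo, \emph{The rational torsion subgroup of $J_0(N)$}, Adv. Math. \textbf{426} (2023); arXiv:2106.01020.

\end{thebibliography}

\end{document}
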